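\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Symmetries of oriented matroids, ordered rings and the general Zimmer program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the automorphism group of a countable oriented matroid of rank $r$ acts on $S^{r-1}$ by homeomorphisms. This extends the dynamical realization of orders to all dimensions. In particular, $\GL_n(D)$ acts on $S^{n-1}$ for every countable ordered division ring $D$. As an application, for $n\geq 8$ and every countable commutative ring $R\supset\Z$, we find the least dimension of a sphere on which $E_n(R)$ acts nontrivially. It is $2n-1$ if $-1$ is a sum of squares in $R$, and $n-1$ otherwise. We also show that the topological and smooth forms of the general Zimmer program have different answers. Over the integral Weyl algebra, the Kazhdan group $E_n$ acts faithfully on $S^{n-1}$, but has no nontrivial $C^1$-action on a sphere of dimension less than $\binom n2-1$.
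\end{abstract}

\section{Introduction}

A countable group with a left-invariant linear or circular order acts faithfully on the line or on the circle. The action is built from the order and is called its dynamical realization (see \cite{gh}). This construction supplies many actions which do not come from Lie groups. We consider the following question.

\begin{problem}
Which combinatorial structures give rise, in the same way, to group actions on spheres of higher dimension?
\end{problem}

We show that oriented matroids do. The definitions are recalled in Section \ref{om}. Circular orders correspond to rank two.

\begin{theorem}\label{real}
Let $\LL$ be an oriented matroid of finite rank $r\geq1$ on a countable set $E$. There is an $\mathrm{Aut}(\LL)$-invariant subspace of $[-1,1]^E$ homeomorphic to $S^{r-1}$. An automorphism $g$ acts trivially on it if and only if, for every $e\in E$, the elements $e$ and $ge$ have the same sign in all covectors.
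\end{theorem}

For finite $E$ this follows from the topological representation theorem of Folkman and Lawrence \cite{fl}. The sphere we use is then the link of the real Bergman fan (see \cite{ce}). Over real closed fields, inverse limits of such fans were studied by K\"uhn and Kuhrs \cite{kk} as spaces of signed seminorms. The point of Theorem \ref{real} is that the limit is a manifold whenever the ground set is countable.

A vector space over an ordered division ring carries an oriented matroid, and we obtain the following. The ring need not be commutative or archimedean.

\begin{theorem}\label{div}
Let $D$ be a countable ordered division ring and $n\geq2$. Then $\GL_n(D)$ acts on $S^{n-1}$ by homeomorphisms. The kernel consists of the positive central scalars.
\end{theorem}

Our two applications concern Zimmer's program, whose basic topological case is the following (see the survey \cite{ys}).

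\begin{conjecture}\label{conj}
For $n\geq3$, every homomorphism from $\SL_n(\Z)$ to the homeomorphism group of a compact connected manifold of dimension less than $n-1$ has finite image.
\end{conjecture}

The smooth version is a theorem of Brown, Fisher and Hurtado \cite{bfh}. The general Zimmer program replaces $\SL_n(\Z)$ by groups such as $E_n(R)$, the group generated by the elementary matrices over an associative unital ring $R$. Bridson and Vogtmann \cite{bv} proved that $\SL_n(\Z)$ acts trivially on mod $2$ homology spheres of dimension less than $n-1$. Ye extended this to all $E_n(R)$ in \cite{y1}, and treated flat manifolds in \cite{y2}. Larger bounds for arithmetic groups with more torsion are given in \cite{bgv}. The bound $n-1$ is attained linearly when $R$ maps to $\R$. The next theorem says exactly when it is attained, for commutative rings and for division rings.

\begin{theorem}\label{main}
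Let $n\geq8$ and let $R$ be a countable ring which is commutative or a division ring. The following are equivalent:
\begin{enumerate}
\item[(i)] $E_n(R)$ acts nontrivially on $S^{n-1}$ by homeomorphisms;
\item[(ii)] $E_n(R)$ acts nontrivially by homeomorphisms on a mod $2$ homology sphere of dimension less than $2n-1$, or on a mod $2$ acyclic manifold of dimension less than $2n$;
\item[(iii)] there is a homomorphism from $R$ to an ordered division ring.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $n\geq8$ and let $R\supset\Z$ be a countable commutative ring. The least dimension of a sphere on which $E_n(R)$ acts nontrivially by homeomorphisms is $2n-1$ if $-1$ is a sum of squares in $R$, and $n-1$ otherwise.
\end{corollary}

The proof that (ii) implies (iii) starts with Smith theory, as in \cite{bv,y1}. It then reads off an order on $R$ from the sides of certain reflections to which the elementary matrices move a point.

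The second application compares topological and smooth actions. Exotic actions in dimension $n-1$ have been obtained by blowing up orbits of the linear action; see Bowden--Mann \cite{bm}, Gonen Cohen \cite{gc} and Wang \cite{wa}. Those actions are semiconjugate to the linear one. Theorem \ref{div} gives actions with no such model. Let $W=\Z\langle x,y\rangle/(yx-xy-1)$ be the integral Weyl algebra. For $n\geq3$, the group $E_n(W)$ is finitely generated and has property (T), by \cite{ej}.

\begin{theorem}\label{weyl}
For $n\geq3$, the group $E_n(W)$ acts faithfully on $S^{n-1}$ by homeomorphisms. For $n\geq8$, all its $C^1$-actions on smooth mod $2$ homology spheres of dimension less than $\binom n2-1$ are trivial.
\end{theorem}

\begin{remark}
We do not prove Conjecture \ref{conj} for arbitrary manifolds. Our lower bounds use torsion, so they do not apply to torsion-free subgroups. We also do not know whether Theorem \ref{main} holds for all associative rings.
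\end{remark}

Section \ref{min} collects facts on minimal dimensions and fixed sets. Theorems \ref{real} and \ref{div} are proved in Section \ref{om}. Section \ref{signs} attaches sign functions on $R$ to an action, and Section \ref{rings} draws the algebraic consequences. The remaining results are proved in Section \ref{last}.

\section{Minimal dimensions}\label{min}

For a group $G$, let $d_h(G)$ be the least $m$ such that $G$ acts nontrivially on $S^m$ by homeomorphisms. Define $d_s(G)$ in the same way with $C^1$-diffeomorphisms. Manifolds have no boundary, and homology spheres are closed.

By an \emph{acyclic space} we mean a $\Z/2$-acyclic, first countable, locally connected homology manifold over $\Z/2$, as in \cite[Section 4]{bv}. A mod $2$ acyclic manifold is an acyclic space. So is the open cone on a mod $2$ homology $m$-sphere, which has dimension $m+1$. Actions extend to cones, so it is enough to study acyclic spaces.

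We use the following facts from Smith theory (see \cite[Section 4]{bv} and \cite[Chapters V and XIII]{bo}).

\begin{lemma}\label{smith}
Let $X$ be an acyclic space.
\begin{enumerate}
\item[(i)] The fixed set of a finite $2$-group is an acyclic space, and in particular is nonempty and connected. If it is not $X$, it has smaller dimension and empty interior.
\item[(ii)] If an elementary abelian $2$-group $P$ acts on $X$, then
\[
\dim X-\dim X^P=\sum_{[P:H]=2}(\dim X^H-\dim X^P).
\]
\item[(iii)] If the fixed set of an involution has codimension one, its complement has two components, and the involution exchanges them.
\end{enumerate}
\end{lemma}

An involution as in (iii) is called a \emph{reflection}. A \emph{sign function} for it is a map $X\to\{0,\pm1\}$ which is $0$ on the fixed set, $1$ on one component and $-1$ on the other.

Write $e_{ij}(r)$ for the elementary matrices and $[n]=\{1,\dots,n\}$. For $B\subset[n]$, let $E_B(R)$ be generated by the $e_{ij}(r)$ with $i,j\in B$. Let $T_B<\SL_n(\Z)$ be the group of diagonal matrices with entries $1$ outside $B$, and put $T=T_{[n]}$. Integer matrices act through $\SL_n(\Z)\to E_n(R)$.

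\begin{lemma}\label{triv}
Let $E_k(R)$, $k\geq3$, act on an acyclic space $X$ with $\dim X<2^{k-1}-1$. If $T_{[k]}$ acts trivially, so does $E_k(R)$.
\end{lemma}

\begin{proof}
Some element of $T_{[k]}$ conjugates $e_{ik}(1)$ to its inverse. Hence the group generated by the $e_{ik}(1)$, $i<k$, acts through $P=(\Z/2)^{k-1}$. The group $\SL_{k-1}(\Z)$ permutes the $2^{k-1}-1$ subgroups of index two in $P$ transitively. By Lemma \ref{smith}(ii), the codimension of $X^P$ is a multiple of $2^{k-1}-1$, so $X^P=X$. The normal closure of $e_{1k}(1)$ is $E_k(R)$, since $e_{ij}(r)=[e_{il}(1),e_{lj}(r)]$.
\end{proof}

For $A\subset[n]$ with $|A|\leq n-2$, let $X_A$ be the fixed set of $T_{[n]\setminus A}$. In the linear action on $\R^n$ this is a coordinate subspace.

\begin{lemma}\label{struct}
Let $n\geq8$ and let $E_n(R)$ act nontrivially on an acyclic space $X$ with $\dim X<\binom n2$. There is an integer $a\geq1$ such that
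\[
\dim X=\dim X^T+an,\qquad \dim X_A=\dim X^T+a|A|.
\]
If $|A|\leq2$, then $E_{[n]\setminus A}(R)$ fixes $X_A$ pointwise.
\end{lemma}

\begin{proof}
For a nontrivial character $\chi$ of $T$, put $a(\chi)=\dim X^{\ker\chi}-\dim X^T$. For $T'<T$, Lemma \ref{smith}(ii) applied to $X^{T'}$ gives
\begin{equation}\label{borel}
\dim X^{T'}-\dim X^T=\sum_{\chi\neq1,\ \chi|_{T'}=1}a(\chi).
\end{equation}
Characters of $T$ correspond to subsets of $[n]$ modulo complements, and $a(\chi)$ is invariant under permutations of $[n]$. The coordinate characters $\chi_1,\dots,\chi_n$ form one orbit. As $n\geq8$, every other nontrivial orbit has at least $\binom n2$ elements, so $a(\chi)=0$ on it. Put $a=a(\chi_i)$. The dimension formulas follow from (\ref{borel}). Since $\binom n2\leq2^{n-3}-1$, Lemma \ref{triv} applies to every $k\geq n-2$. In particular, $a\geq1$.

Let $|A|\leq2$, $B=[n]\setminus A$ and $i,j\in B$. The matrix $e_{ij}(r)$ commutes with $T'=T_{\{i,j\}}\times T_{B\setminus\{i,j\}}$. By (\ref{borel}), the set $X^{T'}\supset X_A$ has the same dimension as $X_A$, so the two are equal. Thus $E_B(R)$ acts on $X_A$. This action is trivial by Lemma \ref{triv}.
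\end{proof}

\section{Symmetries of oriented matroids}\label{om}

Let $A$ be a finite set and $\sigma,\rho\in\{0,\pm1\}^A$. The composition $\sigma\circ\rho$ agrees with $\sigma$ where $\sigma$ is nonzero, and with $\rho$ elsewhere. Write $\sigma\leq\rho$ if $\sigma\circ\rho=\rho$. An \emph{oriented matroid} on $A$ is a set $\LL_A\subset\{0,\pm1\}^A$ of \emph{covectors} which contains $0$, is closed under negation and composition, and satisfies the elimination axiom:
\begin{quote}
if $\sigma,\rho\in\LL_A$ and $\sigma_e=-\rho_e\neq0$, then some covector vanishes at $e$ and agrees with $\sigma\circ\rho$ at every $f$ with $\sigma_f\rho_f\neq-1$.
\end{quote}
Its \emph{rank} is the largest length $r$ of a chain $0<\sigma_1<\dots<\sigma_r$.

An oriented matroid $\LL$ on a countable set $E$ is a family of oriented matroids $\LL_A$, for finite $A\subset E$, such that $\LL_B|_A=\LL_A$ whenever $A\subset B$. Its rank $r$ is the supremum of their ranks, and we assume that it is finite. A finite set $A$ is \emph{spanning} if $\LL_A$ has rank $r$. An automorphism is a permutation $g$ of $E$ which carries each $\LL_A$ to $\LL_{gA}$.

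If $A\subset B$ and $A$ is spanning, no nonzero $\sigma\in\LL_B$ vanishes on $A$. Otherwise, lift a chain of length $r$ in $\LL_A$ to covectors $\rho_1,\dots,\rho_r$ of $\LL_B$. Then $0<\sigma<\sigma\circ\rho_1<\sigma\circ\rho_1\circ\rho_2<\cdots$ would have length $r+1$.

We need three classical theorems. A \emph{near-homeomorphism} is a uniform limit of homeomorphisms.

\begin{lemma}\label{cited}
\begin{enumerate}
\item[(i)] For a finite oriented matroid of rank $r$, the order complex of the poset of nonzero covectors is homeomorphic to $S^{r-1}$ (\cite{fl}, \cite[Theorem 4.3.5]{bl}).
\item[(ii)] A continuous map $S^m\to S^m$ whose point preimages are nonempty and cell-like is a near-homeomorphism (\cite{si} for $m\neq4$, \cite{qu} for $m=4$).
\item[(iii)] The inverse limit of a sequence of near-homeomorphisms between copies of a compact metric space is homeomorphic to that space (\cite[Theorem 4]{br}).
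\end{enumerate}
\end{lemma}

For $s\in[-1,1]$ and $t\in(0,1]$, let $s^{(t)}$ be the sign of $s$ if $|s|\geq t$, and $0$ otherwise. We apply this to vectors coordinatewise. For a spanning set $A$, define
\[
\Delta_A=\{v\in[-1,1]^A\mid v^{(t)}\in\LL_A\setminus\{0\}\text{ for all }t\in(0,1]\}.
\]
Let $v\in\Delta_A$, let $1=t_1>\dots>t_k$ be the nonzero values of the $|v_e|$, and put $t_{k+1}=0$. Then
\[
v=\sum_i(t_i-t_{i+1})\,v^{(t_i)},
\]
and this is the unique expression of $v$ as a positive convex combination of a chain of nonzero sign vectors. Conversely, every convex combination of a chain of nonzero covectors lies in $\Delta_A$. So $\Delta_A$ is the order complex of $\LL_A\setminus\{0\}$, and $\Delta_A\cong S^{r-1}$. If $A\subset B$, the coordinate projection maps $\Delta_B$ into $\Delta_A$.

\begin{lemma}\label{fibre}
Let $A$ be spanning and $e\notin A$. Every fibre of $\Delta_{A\cup\{e\}}\to\Delta_A$ is a point or a closed segment.
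\end{lemma}

\begin{proof}
For $\sigma\in\LL_A$, put $\Sigma(\sigma)=\{\eta\mid(\sigma,\eta)\in\LL_{A\cup\{e\}}\}$. This set is nonempty. By elimination, it contains $0$ if it contains both $1$ and $-1$. So it is an interval of the ordered set $\{-1,0,1\}$. The fibre over $v$ is the compact set
\[
\{s\in[-1,1]\mid s^{(t)}\in\Sigma(v^{(t)})\text{ for all }t\in(0,1]\}.
\]
The map $s\mapsto s^{(t)}$ is monotone, so this is an intersection of intervals.

It remains to find a point in it. If $0\in\Sigma(v^{(t)})$ for all $t$, take $s=0$. Otherwise there is a largest $t_0$ with $0\notin\Sigma(v^{(t_0)})$, because $v^{(t)}$ is constant on each $(t_{i+1},t_i]$. Choose $\eta\in\Sigma(v^{(t_0)})$. For $t\leq t_0$ we have $v^{(t_0)}\leq v^{(t)}$. Composing $(v^{(t_0)},\eta)$ with any lift of $v^{(t)}$ shows that $\eta\in\Sigma(v^{(t)})$. Hence $s=\eta t_0$ lies in the fibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
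Put
\[
\Delta=\{v\in[-1,1]^E\mid v|_A\in\Delta_A\text{ for all finite spanning }A\}.
\]
The group $\mathrm{Aut}(\LL)$ acts on $\Delta$ by permuting coordinates. Exhaust $E$ by spanning sets $A_1\subset A_2\subset\cdots$, adding at most one element at a time. Then $\Delta$ is the inverse limit of the spheres $\Delta_{A_i}$. By Lemmas \ref{fibre} and \ref{cited}(ii), the bonding maps are near-homeomorphisms. Lemma \ref{cited}(iii) gives $\Delta\cong S^{r-1}$.

If $e$ and $f$ have the same sign in all covectors, then $v_e^{(t)}=v_f^{(t)}$ for all $t$, so $v_e=v_f$ on $\Delta$. Otherwise some vertex of some $\Delta_A$ distinguishes them. This vertex lifts to $\Delta$, since the bonding maps are onto. The description of the kernel follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Let $E$ be the set of nonzero rows of length $n$ over $D$. For finite $A\subset E$, let $\LL_A$ consist of the vectors $(\operatorname{sign}\varphi x)_{\varphi\in A}$, where $x$ runs over the columns.

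The composition of the covectors of $x$ and $y$ is that of $x+y\delta$, where $\delta>0$ is smaller than each nonzero element $|\varphi y|^{-1}|\varphi x|$ with $\varphi\in A$ and $\varphi y\neq0$. If $\varphi x>0>\varphi y$, then $x(\varphi x)^{-1}-y(\varphi y)^{-1}$ eliminates $\varphi$. So $\LL$ is an oriented matroid. The zero sets of a chain of covectors define a strictly increasing chain of subspaces of $D^n$. Hence the rank is at most $n$, and the coordinate rows show that it equals $n$.

The group $\GL_n(D)$ acts on $\LL$ by $\varphi\mapsto\varphi g^{-1}$. Two rows have the same sign on all columns exactly when one is a positive left multiple of the other. So $g$ acts trivially on $\Delta$ exactly when $\varphi g\in D_{>0}\varphi$ for all $\varphi$. Testing the coordinate rows and their sum gives $g=cI$ with $c>0$. Testing $(1,d,0,\dots,0)$ gives $cd=dc$. Conversely, such scalars act trivially.
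\end{proof}

\section{Signs attached to an action}\label{signs}

In this section $R$ is any ring, $n\geq8$, and $E_n(R)$ acts nontrivially on an acyclic space $X$ with $\dim X<2n$. Then $a=1$ in Lemma \ref{struct}. Put
\[
N=X_{\{1,2,3,4\}},\qquad C=X_{\{3,4\}}.
\]
For $i\leq4$, let $\eps_i\in T$ have entries $-1$ exactly at $i$ and $n$. Let $s\in\SL_n(\Z)$ exchange the first two coordinates and negate the last. These matrices, and the $e_{ij}(r)$ with $i,j\leq4$, commute with $T_{\{5,\dots,n\}}$ and so act on $N$. By Lemma \ref{struct}, the elements $\eps_1,\eps_2,s,e_{12}(r),e_{21}(r)$ fix $C$ pointwise.

The fixed set of $\eps_1$ in $N$ is $X_{\{2,3,4\}}$, so $\eps_1$ is a reflection of $N$. Choose a sign function $\sigma_1$ for it. Then $\sigma_2=\sigma_1\circ s$ is a sign function for $\eps_2$, and $C=\{\sigma_1=\sigma_2=0\}$.

\begin{lemma}\label{walls}
\begin{enumerate}
\item[(i)] The function $\sigma_1$ is invariant under $\eps_2$, $\eps_3$ and $E_{\{2,3,4\}}(R)$. The function $\sigma_2$ is invariant under $\eps_1$, $\eps_3$ and $E_{\{1,3,4\}}(R)$.
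\item[(ii)] The fixed set of $\eps_1\eps_2$ in $N$ is $C$, and $s$ is a reflection of $N$.
\item[(iii)] There is a sign function $\tau$ for $s$ which is $1$ where $\sigma_1>\sigma_2$ and $-1$ where $\sigma_1<\sigma_2$. It is invariant under all $e_{13}(r)e_{23}(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The elements listed for $\sigma_1$ commute with $\eps_1$, so they permute its two sides. They fix $X_{\{1\}}$ pointwise, and this set is not fixed by $\eps_1$. Hence they preserve each side. Conjugation by $s$ gives the second statement.

(ii) The element $\eps_1\eps_2$ negates both $\sigma_1$ and $\sigma_2$, so its fixed set is $C$. This has codimension two in $N$, and is also the fixed set of the four-group $\langle s,\eps_1\eps_2\rangle$. The other two involutions $s$ and $s\eps_1\eps_2$ are conjugate by $\eps_1$. Lemma \ref{smith}(ii) gives $2=2(\dim N^s-\dim C)$.

(iii) On $N^s$ we have $\sigma_1=\sigma_2$. The set $\{\sigma_1>\sigma_2\}$ is the union of $\{\sigma_1>0,\sigma_2\leq0\}$ and $\{\sigma_1\geq0,\sigma_2<0\}$. The first is the image of the connected set $\{\sigma_1>0\}$ under the continuous folding map which applies $\eps_2$ where $\sigma_2\geq0$ and is the identity elsewhere. So it is connected, and so is the second. They meet, because $N^{\eps_2}$ has empty interior. Thus $\{\sigma_1>\sigma_2\}$ lies on one side of $s$, where we set $\tau=1$. Applying $s$ gives the value on $\{\sigma_1<\sigma_2\}$.

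Finally, $e_{13}(r)e_{23}(r)=[e_{14}(1)e_{24}(1),e_{43}(r)]$ is a commutator of elements commuting with $s$. It therefore preserves both sides.
\end{proof}

For $y\in C$ and $r\in R$, define
\[
S_y(r)=\sigma_1(e_{13}(r)y).
\]
In a linear action this is, up to a global sign, the sign of $ry_3$.

\begin{lemma}\label{kernel}
Let $y\in C$. If $S_y(r)=0$, then $e_{13}(tr)y=y$ for all $t\in R$. If $\sigma_2(e_{32}(1)y)=0$, then $e_{31}(1)y=y$.
\end{lemma}

\begin{proof}
Let $g=e_{13}(r)$ in the first case and $g=e_{32}(1)$ in the second. By Lemma \ref{walls}(i), both $\sigma_1$ and $\sigma_2$ vanish at $gy$, so $gy\in C$. Hence $y$ is fixed by $h=e_{21}(t)$ and by $g^{-1}hg$. The latter is $he_{23}(tr)$ in the first case and $he_{31}(-t)$ in the second. In the first case we finish by conjugating with $s$.
\end{proof}

The element $\eps_3$ is a reflection of $C$ with fixed set $X_{\{4\}}$. Let $Y$ be one of its two sides. It is connected and locally connected. The next lemma separates the standard action from its dual.

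\begin{lemma}\label{dual}
At least one of $e_{13}(1)$ and $e_{31}(1)$ has no fixed point in $Y$.
\end{lemma}

\begin{proof}
For $y\in Y$, put $z=e_{13}(1)e_{32}(1)y$. The commutator $e_{12}(1)$ of these two matrices commutes with both and fixes $y$. So it fixes $z$, and also $z=e_{32}(1)e_{13}(1)y$. Therefore
\[
\sigma_1(z)=S_y(1),\qquad\sigma_2(z)=\sigma_2(e_{32}(1)y).
\]
These do not both vanish. Otherwise Lemma \ref{kernel} would show that $y$ is fixed by $e_{13}(1)$ and $e_{31}(1)$. It would then be fixed by $\eps_1\eps_3$, hence by $\eps_3$, which is impossible. Thus $z\notin C$.

If $s$ fixed $z$, then $z$ would be fixed by $e_{12}(1)$ and $e_{21}(1)$, hence by $\eps_1\eps_2$. This contradicts Lemma \ref{walls}(ii). So $\tau(z)\neq0$. The same argument gives $\tau(\eps_2z)\neq0$. Since $Y$ is connected, the product $\tau(z)\tau(\eps_2z)$ does not depend on $y$.

If $e_{13}(1)$ fixes some $y\in Y$, then $\sigma_1(z)=0\neq\sigma_2(z)$, and the product is $-1$ by Lemma \ref{walls}(iii). If $e_{31}(1)$ fixes some $y\in Y$, then so does its conjugate $e_{32}(1)$. In that case $\eps_2z=z$, and the product is $1$. The two cases cannot both occur.
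\end{proof}

Inverse transposition is an isomorphism $E_n(R^{\mathrm{op}})\to E_n(R)$. It sends $e_{ij}(r)$ to $e_{ji}(-r)$ and fixes the signed permutation matrices. After composing the action with it if necessary, we may assume that $e_{13}(1)$ has no fixed point in $Y$.

\begin{theorem}\label{family}
After possibly replacing $R$ by $R^{\mathrm{op}}$, the functions $S_y:R\to\{0,\pm1\}$, $y\in Y$, have the following properties.
\begin{enumerate}
\item[(i)] $I_y=\{r\mid S_y(r)=0\}$ is a proper left ideal.
\item[(ii)] $S_y(-r)=-S_y(r)$. If $S_y(r)=1$ and $S_y(t)\geq0$, then $S_y(r+t)=1$.
\item[(iii)] For each $r$, the set $\{y\in Y\mid S_y(r)=1\}$ is open.
\item[(iv)] There is $y_0\in Y$ with the following property. For every $b\notin I_{y_0}$ there are $y\in Y$ and $\eta=\pm1$ such that $S_{y_0}(rb)=\eta S_y(r)$ for all $r\in R$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{kernel}, $I_y=\{r\mid e_{13}(r)y=y\}$, and this is a left ideal. It does not contain $1$, by our assumption. This proves (i), and (iii) is clear.

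The first part of (ii) follows by conjugating with $\eps_1$. For the second, it suffices to show that $S_y(r)>S_y(t)$ implies $S_y(r-t)=1$. Put $z=e_{13}(r)e_{23}(t)y$. Then $\sigma_1(z)=S_y(r)$ and $\sigma_2(z)=S_y(t)$, so $\tau(z)=1$. By the invariance of $\tau$, the point $z'=e_{13}(r-t)y$ also has $\tau(z')=1$. Now $\sigma_2(z')=0$. If $\sigma_1(z')$ were $-1$, we would have $\tau(z')=-1$. If it were $0$, we would have $z'\in C$ and $\tau(z')=0$. Hence $S_y(r-t)=\sigma_1(z')=1$.

For (iv), note that $X_{\{3\}}$ is preserved by $\eps_3$ but not fixed by it. So we can choose $y_0\in Y\cap X_{\{3\}}$. Let $w\in E_{\{3,4\}}(\Z)$ be the rotation with $we_{13}(r)w^{-1}=e_{14}(r)$, and put $p=wy_0\in X_{\{4\}}$. Then $\sigma_1(e_{14}(r)p)=S_{y_0}(r)$, and every $e_{13}(r)$ fixes $p$. Let $y'=e_{34}(b)p\in C$. The identity
\[
e_{13}(r)e_{34}(b)=e_{34}(b)e_{14}(rb)e_{13}(r)
\]
gives $S_{y'}(r)=S_{y_0}(rb)$. In particular $S_{y'}(1)\neq0$, so $y'\notin X_{\{4\}}$. Thus $y'$ or $\eps_3y'$ lies in $Y$. Since $S_{\eps_3y'}=-S_{y'}$, this proves (iv).
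\end{proof}

\section{Rings acting in small dimensions}\label{rings}

\subsection{Division rings}

\begin{lemma}\label{skew}
Under the hypotheses of Section \ref{signs}, if $R$ is a division ring, then it can be ordered.
\end{lemma}

\begin{proof}
All the $I_y$ are zero. By (ii) and (iii) of Theorem \ref{family}, each $S_y(r)$ is locally constant in $y$, hence constant. Write $S(r)$ for it, and change the global sign so that $S(1)=1$. Taking $r=1$ in (iv) gives $\eta=S(b)$. So $S(rb)=S(r)S(b)$, and $\{S=1\}$ is the positive cone of an order. An order on $R^{\mathrm{op}}$ is also an order on $R$.
\end{proof}

\subsection{Commutative rings}

Here the ideals $I_y$ can be nonzero and the signs can vary with $y$. We therefore pass to their leading terms.

\begin{lemma}\label{lead}
Let $f:\Z^d\to R$ be an additive map whose image contains $1$. For each $y\in Y$ there is a unique unit vector $\Theta_f(y)\in\R^d$ such that
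\[
\langle q,\Theta_f(y)\rangle>0\ \Longrightarrow\ S_y(f(q))=1\qquad(q\in\Z^d).
\]
It depends continuously on $y$.
\end{lemma}

\begin{proof}
Extend $S_y\circ f$ to $\Q^d$ by positive homogeneity. The set $P$ where it is nonnegative is a convex cone over $\Q$, and $P\neq\Q^d$. The cone $P$ is not dense, since otherwise every rational point would lie in a simplex with vertices in $P$. So $P$ lies in a half-space $\langle\cdot,\Theta\rangle\geq0$ with $\Theta$ a unit vector. If $\langle q,\Theta\rangle>0$, then $-q\notin P$, as required. Uniqueness is clear.

Let $U$ be an open neighborhood of $\Theta_f(y)$ in the unit sphere. By compactness, there are finitely many $q$ with $\langle q,\Theta_f(y)\rangle>0$ such that every unit vector outside $U$ pairs negatively with one of them. For $y'$ near $y$, all these $q$ satisfy $S_{y'}(f(q))=1$. Hence they pair nonnegatively with $\Theta_f(y')$, and $\Theta_f(y')\in U$.
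\end{proof}

Note that $f(q)\in I_y$ implies $\langle q,\Theta_f(y)\rangle=0$.

\begin{theorem}\label{comm}
Under the hypotheses of Section \ref{signs}, if $R$ is commutative, then $-1$ is not a sum of squares in $R$.
\end{theorem}

\begin{proof}
Suppose that $r_0^2+\dots+r_k^2=0$ with $r_0=1$. Write $q\cdot r=\sum q_ir_i$. Apply Lemma \ref{lead} to the maps $q\mapsto q\cdot r$ and $(Q_{ij})\mapsto\sum Q_{ij}r_ir_j$. We obtain a unit vector $\Theta(y)\in\R^{k+1}$ and a nonzero real matrix $B(y)$, both continuous in $y$. The relations $r_ir_j=r_jr_i$ and $\sum r_i^2=0$ show that $B(y)$ is symmetric and has trace zero. Therefore
\begin{equation}\label{rank}
\operatorname{rank}B(y)\geq2\quad\text{for all }y\in Y.
\end{equation}
Since $I_y$ is an ideal, $q\cdot r\in I_y$ implies $B(y)q=0$.

We claim that $\Theta$ is constant. Fix $y\in Y$. By (\ref{rank}), the hyperplane $\Theta(y)^\perp$ has a basis of vectors outside $\ker B(y)$. Let $u$ be one of them. Choose a connected neighborhood $O$ of $y$ and a neighborhood $U$ of $u$ such that $B(y')q\neq0$ for all $y'\in O$ and $q\in U$. For rational $q\in U$, after clearing denominators, the sign $S_{y'}(q\cdot r)$ is nonzero on $O$, hence constant there. Let such $q$ tend to $u$ with $\langle q,\Theta(y)\rangle>0$. We get $\langle u,\Theta(y')\rangle\geq0$ for $y'\in O$. Approaching $u$ from the other side gives the opposite inequality. Doing this for each basis vector shows that $\Theta(y')=\pm\Theta(y)$ near $y$. By continuity and connectedness, $\Theta$ is constant.

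Let $B_j$ be the $j$-th column of $B(y_0)$. If $r_j\in I_{y_0}$, then $B_j=0$. Otherwise Theorem \ref{family}(iv) provides $y$ and $\eta$ with
\[
S_{y_0}((q\cdot r)r_j)=\eta S_y(q\cdot r)\quad\text{for all }q.
\]
So $\langle q,\Theta\rangle>0$ implies $\eta\langle q,B_j\rangle\geq0$, and $B_j$ is a multiple of $\Theta$. Thus $B(y_0)$ has rank at most one, contradicting (\ref{rank}).
\end{proof}

\subsection{Differentiable actions}

For $C^1$-actions, the derivative gives a stronger conclusion in a larger range of dimensions.

\begin{lemma}\label{smooth}
Let $R$ be any ring, $n\geq8$ and $m<\binom n2$. Suppose that $E_n(R)$ has a nontrivial $C^1$-action on a smooth mod $2$ homology $(m-1)$-sphere. Then there is a unital homomorphism $R\to M_k(\R)$ for some $1\leq k\leq m/n$.
\end{lemma}

\begin{proof}
Let $X$ be the open cone, on which the action is $C^1$ away from the apex. Take $a$ from Lemma \ref{struct} and a point $p\in X_{\{n\}}\setminus X^T$. The group $E_{n-1}(R)$ fixes $X_{\{n\}}$ pointwise, so it acts on $V=T_pX/T_pX_{\{n\}}$. Finite groups can be linearized at a fixed point. Hence
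\[
V=L_1\oplus\dots\oplus L_{n-1},\qquad L_i=T_pX_{\{i,n\}}/T_pX_{\{n\}},
\]
where $L_i$ has dimension $a$ and is the $\chi_i$-eigenspace of $T_{[n-1]}$.

By Lemma \ref{struct}, $e_{ij}(r)$ is the identity on $L_l$ for $l\neq i,j$. It commutes with $T_{\{i,j\}}$, so it preserves $L_i\oplus L_j$. The stabilizer of $i$ in the alternating group $A_{n-1}$ acts trivially on $L_i$, so $A_{n-1}$ identifies all the $L_i$ with one space $L$. By double transitivity, $e_{ij}(r)$ acts on $L_i\oplus L_j$ by a block matrix
\[
g(r)=\begin{pmatrix}\alpha(r)&\beta(r)\\ \gamma(r)&\delta(r)\end{pmatrix}
\]
which does not depend on $i,j$.

The matrix $e_{12}(r)$ commutes with $e_{13}(t)$ and with $e_{32}(t)$. Comparing the $(2,3)$ and $(1,3)$ blocks, respectively, gives $\gamma(r)\beta(t)=0$ and $\beta(r)\gamma(t)=0$. Conjugation by a suitable element of $T_{[n-1]}$ inverts $g(r)$ and negates its off-diagonal blocks. It follows that $\alpha(r)^2=\delta(r)^2=1$, so the diagonal blocks of $g(2r)=g(r)^2$ are the identity.

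Put $b(r)=\beta(2r)/2$ and $c(r)=-\gamma(2r)/2$. These maps are additive, and their values annihilate each other. The relation $[e_{12}(2r),e_{23}(2t)]=e_{13}(4rt)$ gives
\[
b(rt)=b(r)b(t),\qquad c(rt)=c(t)c(r).
\]
If $b(1)=c(1)=0$, then $g(1)=g(1)^{-1}$, so $\beta(1)=\gamma(1)=0$. Then $e_{12}(1)$ and $e_{21}(1)$ preserve $L_1$. This is impossible, because $e_{12}(1)e_{21}(-1)e_{12}(1)$ exchanges $L_1$ and $L_2$. Hence $b$, or the transpose of $c$, is a nonzero ring homomorphism. Restrict it to the image of its value at $1$, which has dimension at most $a\leq m/n$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{weyl}}\label{last}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii).

Assume (ii). Passing to the cone if necessary, we are in the situation of Section \ref{signs}. If $R$ is a division ring, Lemma \ref{skew} gives (iii). If $R$ is commutative, $-1$ is not a sum of squares by Theorem \ref{comm}. A commutative ring with this property has a homomorphism to an ordered field \cite[Theorem 4.3.7]{bcr}.

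Assume (iii). The image of $R$ generates a countable ordered division ring $D$. By Theorem \ref{div}, $E_n(R)$ acts on $S^{n-1}$, and $e_{12}(1)$ acts nontrivially.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Lemma \ref{struct}, applied to the cone, gives $d_h(E_n(R))\geq n-1$. If $-1$ is not a sum of squares, then $R$ maps to an ordered field, and equality holds by Theorem \ref{main}. Otherwise Theorem \ref{comm} gives $d_h(E_n(R))\geq2n-1$. The nonzero ring $R\otimes\Q$ maps onto a countable field of characteristic zero, which embeds in $\mathbb{C}$. This gives a nontrivial action on $S^{2n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Order $\Q(x)$ so that $x$ exceeds every integer. The ring $W$ embeds, by $y\mapsto\partial$, in the division ring $\Q(x)((\partial^{-1}))$ of formal pseudodifferential operators. Leading coefficients in this division ring are multiplicative, so their signs define an order. The division subring generated by $W$ is countable, and Theorem \ref{div} applies. A scalar matrix in $E_n(W)$ is given by a unit of $W$, and the only positive unit is $1$. So the action is faithful.

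Taking traces in $yx-xy=1$ shows that $W$ has no unital homomorphism to any $M_k(\R)$ with $k\geq1$. The second statement follows from Lemma \ref{smooth}.
\end{proof}

\begin{example}
The two minimal dimensions can differ even for a linear group. Let $K$ be the real closure of $\Q(x)$, ordered as above. The elements $x-k$, $k\in\Z$, are all squares in $K$, so $K$ has no homomorphism to $\R$. It does embed in $\mathbb{C}$. For $n\geq8$, Corollary \ref{cor} and Lemma \ref{smooth} give
\[
d_h(\SL_n(K))=n-1,\qquad d_s(\SL_n(K))=2n-1.
\]
\end{example}

\end{document}
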